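\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Counting Conditions for the Rigidity and Global Rigidity of Frameworks without Short Cycles in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generic rigidity in the plane is described by Laman's count, and generic global rigidity by Hendrickson's conditions. Both descriptions fail in higher dimension. We prove that, in every dimension $d$, a circuit of the generic rigidity matroid is globally rigid unless it has a short cycle or a small separator. For graphs of large girth this gives a Laman-type theorem, under a hypothesis excluding double bananas, and a Hendrickson-type theorem, under large cyclic connectivity. In the latter class minimum degree $2d$ forces global rigidity, which is best possible.

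As applications, we obtain a counting theorem in $\R^d$ for frameworks whose pins lie in non-generic positions, we show that random $2d$-regular graphs are globally rigid in $\R^d$, and we show that a giant globally rigid subgraph appears in a sparse random graph at the $d$-orientability threshold.
\end{abstract}

\section{Introduction}
This paper concerns two basic theorems on plane bar-joint frameworks and the extent to which they survive in higher dimension. Laman~\cite{laman} proved that a graph is independent in the generic $2$-dimensional rigidity matroid exactly when every edge set $F\neq\emptyset$ satisfies $|F|\le 2|V(F)|-3$. Jackson and Jord\'an~\cite{jj}, building on Connelly~\cite{connelly}, proved that a graph on at least four vertices is generically globally rigid in the plane exactly when it is $3$-connected and redundantly rigid.

Put $D=\binom{d+1}{2}$. In $\R^d$, independence still implies \emph{Maxwell's count}
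\begin{equation}\label{eq:maxwell}
|F|\le d|V(F)|-D\qquad\text{for all }F\subseteq E\text{ with }|V(F)|\ge d+1,
\end{equation}
and global rigidity still implies redundant rigidity and $(d+1)$-connectivity~\cite{hendrickson}. The converses are false for $d\ge3$, and the classical counterexamples are of two kinds. The double banana consists of two dense parts glued along a small separator. The graphs $K_{5,5}$ in $\R^3$ and $K_{6,6}$ in $\R^4$ are full of short cycles. We show that, in every dimension, a circuit which is not globally rigid has one of these two features.

\subsection{Main Theorems}
Fix $d\ge2$. The words \emph{rigid}, \emph{globally rigid}, \emph{independent} and \emph{circuit} refer to generic frameworks in $\R^d$. The constants $k$ and $g$ below depend only on $d$ and are chosen in Section~\ref{sec:proofs}. We have $k=O(d^5)$, while $g$ is much larger.

A graph is \emph{cyclically $k$-connected} if its edges cannot be partitioned into two sets, each containing a cycle, that have fewer than $k$ vertices in common. This does not force large degrees; for example, regular expanders of large girth have the property.

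\begin{theorem}\label{thm:global}
Let $G$ be a cyclically $k$-connected graph of girth at least $g$, with at least $d+2$ vertices and no isolated vertex. The following are equivalent:
\begin{description}
\item[(a)] $G$ is globally rigid;
\item[(b)] $G$ is redundantly rigid;
\item[(c)] every edge of $G$ lies in a circuit.
\end{description}
\end{theorem}

Call a graph $H$ \emph{nearly tight} if $|V(H)|\ge k$ and $|E(H)|\ge d|V(H)|-k$. The hypothesis of the next theorem forbids the two halves of a double banana.

\begin{theorem}\label{thm:count}
Let $G=(V,E)$ be a graph of girth at least $g$ in which any two nearly tight subgraphs share at least $d+1$ vertices. Then every circuit in $G$ is globally rigid. Consequently $G$ is independent if and only if it satisfies \eqref{eq:maxwell}.
\end{theorem}

For $|V|\ge d+1$, such a graph is therefore minimally rigid if and only if it satisfies \eqref{eq:maxwell} and $|E|=d|V|-D$. The third theorem has purely graph-theoretic hypotheses.

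\begin{theorem}\label{thm:degree}
Every cyclically $k$-connected graph of girth at least $g$ and minimum degree at least $2d$ is globally rigid.
\end{theorem}

The value $2d$ is optimal, since a large $(2d-1)$-regular graph has too few edges to be rigid.

\subsection{Related Works}
In dimension three, generic rigidity has just been characterized, by combining the proof of Graver's maximality conjecture~\cite{graver} with the rank formula of Clinch, Jackson and Tanigawa~\cite{cjt}. We do not use these results. For $d\ge4$ no comparable characterization is known; see~\cite{bt} for counterexamples to one proposal. Vill\'anyi~\cite{villanyi} proved that $d(d+1)$-connected graphs are globally rigid. Theorem~\ref{thm:degree} reaches the edge density predicted by Maxwell's count, at the price of a girth assumption.

Katoh and Tanigawa~\cite{kt} studied frameworks attached to a prescribed, non-generic boundary. Using rooted-tree decompositions with matroid constraints, they obtained counting theorems for body-bar frameworks in $\R^d$ and for bar-joint frameworks in the plane. The planar pinned case is also in~\cite{ssw}.

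Jackson, Servatius and Servatius~\cite{jss} proved that random $4$-regular graphs are globally rigid in the plane. Krivelevich, Lew and Michaeli~\cite{klm,klm2} proved rigidity in $\R^d$ for random $r$-regular graphs with $r$ well above $2d$, the expected truth being $r\ge 2d$. Lew, Nevo, Peled and Raz~\cite{lnpr} conjectured that a giant rigid component of a sparse random graph appears at the $d$-orientability threshold. Peled~\cite{peled} showed that at this threshold independence is lost and a giant clique appears in the rigidity closure, and determined the rank of random regular graphs up to $o(n)$. Our results are exact rather than asymptotic, cover global rigidity, and apply to individual graphs.

Several ideas in the proof are borrowed. That equivalent generic frameworks share their stresses is due to Connelly~\cite{connelly}. Our rank estimate combines Gurvits' inequality~\cite{gurvits} with the logarithmic determinant argument of L\"uck~\cite{luck}. Scaling was used for rank bounds in~\cite{bdwy}, and linear systems of the kind in Section~\ref{sec:linear} are studied, as sheaves on graphs, by Friedman~\cite{friedman}.

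\subsection{Applications to Boundaries and Random Graphs}
A \emph{graph with boundary} has a set $V$ of \emph{joints} and a set $X$ of \emph{pins}, and each edge has at least one end in $V$. The positions of the pins are prescribed arbitrarily, and the joints are placed generically. For $S\subseteq V$, let $i(S)$ be the number of edges with no end in $V\setminus S$. We call $S$ \emph{anchored} if, after the removal of any $k$ or fewer joints from $S$, the pins adjacent to the remaining joints include $d$ affinely independent points. This allows, for instance, all pins to lie on a common floor.

\begin{theorem}\label{thm:boundary}
Let $G$ be a graph with boundary such that $G[V]$ has girth at least $g$. Suppose that every $S\subseteq V$ with $|S|\ge k$ and $i(S)\ge d|S|-k$ is anchored. Then the pinned framework is minimally infinitesimally rigid if and only if
\begin{description}
\item[(C1)] the pins adjacent to each joint are affinely independent;
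\item[(C2)] $i(S)\le d|S|$ for every $S\subseteq V$;
\item[(C3)] $|E|=d|V|$.
\end{description}
\end{theorem}

Let $\lambda_d$ be the $d$-orientability threshold~\cite{csw,fr}. With high probability, $G(n,\lambda/n)$ has a vertex set $S$ spanning more than $d|S|$ edges if $\lambda>\lambda_d$, and has none if $\lambda<\lambda_d$.

\begin{theorem}\label{thm:random}
The following hold with high probability as $n\to\infty$.
\begin{description}
\item[(i)] For fixed $d\ge3$ and $r\ge2d$, the random $r$-regular graph on $n$ vertices is globally rigid in $\R^d$.
\item[(ii)] For fixed $d\ge2$ and $\lambda>\lambda_d$, the graph $G(n,\lambda/n)$ has a subgraph on $\Omega(n)$ vertices that is globally rigid in $\R^d$.
\end{description}
\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and quoted results. Section~\ref{sec:linear} shows that a linear system on a graph of large girth behaves almost as it would on a tree. Section~\ref{sec:bodies} uses this to decompose a pair of equivalent frameworks into congruent bodies. Theorems~\ref{thm:global}--\ref{thm:degree} are proved in Section~\ref{sec:proofs}, and the applications in Sections~\ref{sec:boundary} and~\ref{sec:random}.

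\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods, and similarly $N[B]$ for a set $B$.

Let $G$ be a graph with boundary, where $X=\emptyset$ is allowed, and let $\K$ be the countable field generated by the coordinates of the pins. A \emph{configuration} is a map $p:V\cup X\to\R^d$ with the prescribed values on $X$. It is \emph{generic} if the coordinates of the joints are algebraically independent over $\K$. Put $f(p)=(|p_u-p_v|^2)_{uv\in E}$. Configurations $p,q$ are \emph{equivalent} if $f(p)=f(q)$. When $X=\emptyset$, the graph is \emph{globally rigid} if every configuration equivalent to a generic $p$ is congruent to $p$.

The Jacobian of $f$ with respect to the joints is the \emph{rigidity matrix}. Its kernel consists of the \emph{motions}, which we extend by zero on $X$. Its left kernel consists of the \emph{stresses}, that is, the vectors $\omega$ with $\sum_{w\in N(v)}\omega_{vw}(p_w-p_v)=0$ at each joint $v$. Independence, circuits and coloops refer to its rows at a generic $p$. We call $G$ \emph{redundant} if every edge lies in a circuit and no joint is isolated. A motion of a complete graph whose vertices affinely span $\R^d$ is the restriction of an infinitesimal isometry, and these form a space of dimension $D$.

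If (C1) holds and $p$ is generic, then for each joint $v$ any $d+1$ or fewer vertices of $N[v]$ are affinely independent. In particular, all joints of a redundant graph have degree at least $d+1$.

\begin{lemma}\label{lem:peel}
Assume (C1), and let $p$ be generic. Let $R\subseteq V$ induce a forest and consist of joints of degree at least $d+1$. A motion that vanishes on $N[R]\setminus R$ vanishes on $R$.
\end{lemma}
\begin{proof}
Some $v\in R$ has at least $d$ neighbours outside $R$. The directions to them span $\R^d$, so the motion vanishes at $v$. Remove $v$ from $R$ and repeat.
\end{proof}

We use the matroid union theorem (see e.g.~\cite{schrijver}) and the following two results. The second is a consequence of Whiteley's characterization of the generic pictures that have a sharp lifting.

\begin{theorem}[Gurvits~\cite{gurvits}]\label{thm:gurvits}
Let $P_1,\dots,P_n$ be positive semidefinite $n\times n$ matrices and $\Phi(s)=\det\sum_i s_iP_i$. The coefficient of $s_1\cdots s_n$ in $\Phi$ is at least $\frac{n!}{n^n}\inf_{s>0}\Phi(s)/(s_1\cdots s_n)$.
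\end{theorem}

\begin{theorem}[Whiteley~\cite{whiteley}]\label{thm:whiteley}
Let $Y$ be a finite set of points of $\R^d$ with algebraically independent coordinates, and let $Y_1,\dots,Y_t\subseteq Y$. If there are pairwise distinct affine functions $\varphi_1,\dots,\varphi_t$ with $\varphi_i=\varphi_j$ on $Y_i\cap Y_j$ for all $i,j$, then $\sum_i|Y_i|\le|Y|+(d+1)t$.
\end{theorem}

\section{Linear Systems on Graphs of Large Girth}\label{sec:linear}
A \emph{system} on a graph $\Gamma$ consists of a finite-dimensional real vector space $U_v$ for each vertex $v$ and a functional $\alpha_{v,e}\in U_v^*$ for each end $v$ of each edge $e$. A \emph{solution} is a vector $\xi\in\bigoplus_vU_v$ such that
\[
\alpha_{u,e}(\xi_u)+\alpha_{w,e}(\xi_w)=0\qquad\text{for every edge }e=uw.
\]
For $F\subseteq E(\Gamma)$, let $\rk(F)$ be the rank of the equations in $F$, and put
\[
r(F)=\sum_v\dim\operatorname{span}\{\alpha_{v,e}\mid e\in F,\ v\in e\}.
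\]
Clearly $\rk(F)\le r(F)$. For large girth this obstruction nearly determines the rank. No genericity is assumed.

\begin{lemma}\label{lem:rank}
For each $\varepsilon>0$ there is $g_1$ such that every system on a graph of girth at least $g_1$, with edge set $E$, satisfies
\[
\rk(E)\ \ge\ \min_{F\subseteq E}\bigl(|E\setminus F|+r(F)\bigr)-\varepsilon|E|.
\]
\end{lemma}
\begin{proof}
By the matroid union theorem, the minimum is the largest size of an edge set that can be oriented so that, at each $v$, the functionals $\alpha_{v,e}$ of the entering edges are independent. Discarding the other edges, we may assume that $E$ has such an orientation. Passing to subspaces of the $U_v$ cannot raise the rank, so we may assume that these functionals form a basis of $U_v^*$. The matrix of the system is then square, of order $n=|E|\ge1$.

Regard the $\alpha_{v,e}$ as column vectors, and put
\[
\Phi(s)=\prod_v\det\Bigl(\sum_{e\ni v}s_e\alpha_{v,e}\alpha_{v,e}^{\top}\Bigr).
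\]
By the Cauchy--Binet formula, the coefficient of $\prod_es_e$ is
\[
Z=\sum_{O}\prod_v\det(\alpha_{v,e}\mid e\text{ enters }v\text{ in }O)^2>0,
\]
where $O$ runs over the orientations with in-degrees $\dim U_v$. Since $n!/n^n>\exp(-n)$, Theorem~\ref{thm:gurvits} gives $s>0$ with $Z\prod_es_e/\Phi(s)\ge\exp(-n)$. Multiply the equation of $e$ by $\sqrt{s_e}$, and change coordinates in each $U_v$ so that
\begin{equation}\label{eq:scaled}
\sum_{e\ni v}\alpha_{v,e}\alpha_{v,e}^{\top}=I .
\end{equation}
The rank is unchanged, and the new value of $Z$ is at least $\exp(-n)$. There are at most $2^n$ orientations, so some $O$ contributes at least $\exp(-2n)$.

For $z\in\mathbb C$, let $A(z)$ be the matrix of the system after multiplying, in each row, the functional at the tail of the edge in $O$ by $z$. Then $|\det A(0)|^2\ge\exp(-2n)$. By the maximum principle we may fix $z$ with $|z|=1$ and $|\det A(z)|^2\ge\exp(-2n)$. Put $M(z)=A(z)A(z)^*$. By \eqref{eq:scaled}, the eigenvalues of $M(z)$ and $M(1)$ lie in $[0,2]$.

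On the rows of a forest, $A(z)$ is obtained from $A(1)$ by multiplying rows and vertex blocks by complex numbers of modulus one. The corresponding principal submatrices of $M(z)$ and $M(1)$ are therefore conjugate by a diagonal matrix. Each term in the expansion of $\tr M(z)^j$ involves at most $j$ edges. Hence $\tr M(z)^j=\tr M(1)^j$ whenever $j$ is less than the girth.

Put $\delta=\exp(-6/\varepsilon)$. Choose a polynomial $P$ with $|P(x)-\log(x+\delta)|\le1$ on $[0,2]$, and let $g_1>\deg P$. If $\nu$ is the nullity of $A(1)$, then
\[
-3n\le\log\det M(z)-n\le\tr P(M(z))=\tr P(M(1))\le\nu\log\delta+n\log3+n .
\]
Thus $\nu\le 6n/\log(1/\delta)=\varepsilon n$.
\end{proof}

Given subspaces $W_v\subseteq U_v$, call a vertex $v$ \emph{open} if every choice of $\xi_u\in W_u$ $(u\in N[v])$ that satisfies the equations of the edges at $v$ extends to a solution in $\bigoplus_uW_u$.

\begin{proposition}\label{prop:local}
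For each $0<\varepsilon\le1$ there is $g_2$ with the following property. Consider a system with $\dim U_v\le2d$ on a graph $\Gamma$ of girth at least $g_2$ with $n$ edges, and let $T$ be its solution space. There are subspaces $W_v\subseteq U_v$ and a set $L\subseteq E(\Gamma)$ such that, with $T'=T\cap\bigoplus_vW_v$,
\begin{description}
\item[(i)] $\alpha_{v,e}$ is nonzero on $W_v$ if and only if $e\in L$;
\item[(ii)] $\dim T-\varepsilon n\le\dim T'\le\sum_v\dim W_v-|L|+\varepsilon n$;
\item[(iii)] all but at most $\varepsilon n$ edges of $L$ have both ends open.
\end{description}
\end{proposition}
\begin{proof}
Put
\[
\Delta=\lceil12d/\varepsilon\rceil,\qquad\theta=\varepsilon/3,\qquad h=\lceil2d\Delta/\theta\rceil,\qquad\varepsilon'=\varepsilon/(3\Delta^{2h+4}).
\]
Let $g_2>2h+4$ be large enough for Lemma~\ref{lem:rank} to hold with $\varepsilon'$.

First replace $U_v$ by $0$ at every vertex of degree greater than $\Delta$. This lowers $\dim T$ by at most $4dn/\Delta\le\varepsilon n/3$. For the resulting system, choose $E_0$ maximizing $(1+\theta)|E_0|-r(E_0)$. Let $L=E(\Gamma)\setminus E_0$, and let $W_v$ be the common kernel of the $\alpha_{v,e}$ with $e\in E_0$. Let $r'$ be the function $r$ of the system restricted to the $W_v$. By the choice of $E_0$,
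\begin{equation}\label{eq:surplus}
r'(F)=r(E_0\cup F)-r(E_0)\ge(1+\theta)|F|\qquad(F\subseteq L).
\end{equation}
Applying this to single edges gives (i).

For $F\subseteq E_0$ we have $r(E_0)-r(F)\le(1+\theta)|E_0\setminus F|$. Lemma~\ref{lem:rank} therefore gives $\rk(E_0)\ge r(E_0)-(\theta+\varepsilon')n$. The solution space of the equations in $E_0$ contains $\bigoplus_vW_v$ with codimension $r(E_0)-\rk(E_0)$, and it contains every solution of the whole system. This proves the first inequality of (ii). The second follows from \eqref{eq:surplus} and Lemma~\ref{lem:rank}.

To prove (iii), let $\Gamma_0$ be obtained from $\Gamma$ by deleting the vertices of degree greater than $\Delta$. By (i), $L\subseteq E(\Gamma_0)$. Distances and neighbourhoods are now taken in $\Gamma_0$. Let $Q$ be a maximal set of non-open vertices of $\Gamma_0$ with pairwise distances greater than $2h+2$. Let $L'$ consist of the edges of $L$ not meeting $Q$. Replace $W_v$ by $0$ for $v\in N[Q]$, and let $r''$ be the resulting function.

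\begin{claim}\label{claim:freeze}
$r''(F)\ge|F|$ for all $F\subseteq L'$.
\end{claim}
\begin{proof}
Let $F$ be a minimal counterexample. No vertex outside $N[Q]$ has degree one in $F$, since deleting its edge would lower $r''$ by at least one.

Suppose that $F$ meets $N(u)$ for exactly $j$ vertices $u\in Q$. For each of them, start at a vertex of $N(u)$ met by $F$ and walk along $F$ without backtracking. By the girth and the spacing of $Q$, the walk does not return to $N[Q]$ in its first $h$ steps. It therefore yields a path of length $h$, and these $j$ paths are disjoint. Thus $|F|\ge hj$. By \eqref{eq:surplus},
\[
r''(F)\ge r'(F)-2d\Delta j\ge|F|+(\theta h-2d\Delta)j\ge|F|,
\]
a contradiction.
\end{proof}

By Claim~\ref{claim:freeze} and Lemma~\ref{lem:rank}, the vectors of $T'$ vanishing on $N[Q]$ form a space of dimension at most $\sum_{v\notin N[Q]}\dim W_v-|L'|+\varepsilon'n$. Also $\dim T'\ge\sum_v\dim W_v-|L|$. So the restriction of $T'$ to $N[Q]$ has dimension at least
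\[
\sum_{v\in N[Q]}\dim W_v-|L\setminus L'|-\varepsilon'n .
\]
On the other hand, the sets $N[u]$ $(u\in Q)$ are disjoint, and the equations of the edges of $L$ at $u$ are independent by (i). As $u$ is not open, the restriction to $N[u]$ satisfies at least one further equation. Hence $|Q|\le\varepsilon'n$. By the maximality of $Q$, the non-open vertices of $\Gamma_0$ meet at most $\Delta^{2h+4}|Q|\le\varepsilon n$ edges.
\end{proof}

\section{Decomposition into Congruent Bodies}\label{sec:bodies}
Throughout this section $G$ is a redundant graph with boundary that satisfies (C1).

\subsection{Generic Pairs}
Equip $\R^{2d}$ with the nondegenerate form $\langle(a,b),(a',b')\rangle=a\cdot a'-b\cdot b'$. For configurations $p,q$ put $y_v=(p_v,q_v)$. Call $u,w$ \emph{linked} if $\langle y_u-y_w,y_u-y_w\rangle=0$. Thus $p$ and $q$ are equivalent exactly when all adjacent vertices are linked. Let $T$ be the space of maps $\xi:V\cup X\to\R^{2d}$ that vanish on $X$ and satisfy
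\begin{equation}\label{eq:tangent}
\langle y_u-y_w,\xi_u-\xi_w\rangle=0\qquad(uw\in E).
\end{equation}
We write $\xi=(\dot p,\dot q)$.

\begin{lemma}\label{lem:pair}
Let $p_0$ be generic and $q_0$ equivalent to it. There is an equivalent pair $y=(p,q)$, with $p$ generic, such that:
\begin{description}
\item[(P1)] some nowhere zero $\omega$ is a stress of both $p$ and $q$;
\item[(P2)] if a polynomial over $\K$ vanishes at $y$, then it vanishes at $(p_0,q_0)$, and its differential at $y$ vanishes on $T$;
\item[(P3)] the map $\xi\mapsto\dot p|_V$ sends $T$ onto $(\R^d)^V$.
\end{description}
\end{lemma}
\begin{proof}
Let $E_1$ be a maximal independent edge set. For $e\notin E_1$, the squared lengths of the edges in the fundamental circuit of $e$ are minimally algebraically dependent over $\K$. Let $F_e$ be a nonzero relation of least degree among them. Then $\partial F_e/\partial x_e$ is nonzero at $f(p)$ for generic $p$. Differentiating the identity $F_e\circ f=0$ shows that $\nabla F_e(f(q))$ is a stress of every configuration $q$. For generic $p$ these gradients span the stresses of $p$, and some combination is nowhere zero because $G$ is redundant. So (P1) holds for every equivalent pair with $p$ generic.

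The equations $f_e(p)=f_e(q)$ $(e\in E_1)$ have independent differentials at $(p_0,q_0)$. They define an analytic manifold near this point; let $\Sigma$ be a small connected neighbourhood in it. By the implicit function theorem applied to the $F_e$, we have $f(p)=f(q)$ on $\Sigma$. Hence the tangent space at each point of $\Sigma$ is the space $T$ of that point.

There are countably many polynomials over $\K$, and each one that is not identically zero on $\Sigma$ vanishes only on a null subset. Choose $y\in\Sigma$ outside all these subsets. Then (P2) holds, and it implies that $p$ is generic. Finally, any prescribed values on the coordinates of $p|_V$ extend to a $\K$-derivation of $\R$. Applying it to $f(p)=f(q)$ gives (P3).
\end{proof}

We call $y$ a \emph{generic pair}, and fix it for the rest of the section. For a joint $v$ put
\[
A_v=\operatorname{span}\{y_w-y_v\mid w\in N(v)\}.
\]
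Projection to the first $d$ coordinates shows that $\dim A_v\ge d$. We record two consequences of (P2), valid for all $\xi\in T$. First,
\begin{equation}\label{eq:linked}
\langle y_u-y_w,\xi_u-\xi_w\rangle=0\qquad\text{whenever $u,w$ are linked}.
\end{equation}
Second, apply (P2) to the minors of order $\dim A_v+1$ of the matrix with columns $y_w-y_v$. A tangent vector to the set of matrices of a given rank maps the kernel into the image. Hence
\begin{equation}\label{eq:persist}
\sum_{w\in N(v)}\mu_w(y_w-y_v)=0\quad\Longrightarrow\quad\sum_{w\in N(v)}\mu_w(\xi_w-\xi_v)\in A_v .
\end{equation}

Call a joint $v$ \emph{settled} if $\dim A_v=d$.

\begin{lemma}\label{lem:settled}
\begin{description}
\item[(i)] If $v$ is settled, then $A_v=A_v^\perp$, and there is a unique isometry $\gamma_v$ of $\R^d$ with $q=\gamma_v\circ p$ on $N[v]$.
\item[(ii)] Adjacent settled joints have the same isometry.
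\item[(iii)] Let $B$ be a nonempty set of settled joints with the same isometry, whose linear part is $\rho$. For $\xi\in T$, the map $\dot p-\rho^{-1}\dot q$ agrees on $N[B]$ with an infinitesimal isometry. In particular, so does every motion of $(G,p)$, and at least $d|B|-D$ edges meet $B$.
\end{description}
\end{lemma}
\begin{proof}
Let $v$ be settled and $\tau\in A_v^\perp$. The map $\xi$ equal to $\tau$ at $v$ and to zero elsewhere lies in $T$. Since $p(N(v))$ affinely spans $\R^d$, there is a relation $\sum_w\mu_w(p_w-p_v)=0$ with $\sum_w\mu_w=1$. The projection of $A_v$ to $\R^d$ is bijective, so the same relation holds for $y$. By \eqref{eq:persist}, $\tau\in A_v$. Comparing dimensions gives $A_v=A_v^\perp$. Thus $A_v$ is the graph of an orthogonal map, which proves (i).

If $w$ is a settled neighbour of $v$, apply \eqref{eq:persist} at $w$ to the relation $\omega$ and the same $\xi$. This gives $A_v\subseteq A_w$. So $\gamma_v$ and $\gamma_w$ have the same linear part, and they agree at $p_v$. This proves (ii).

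In (iii), all pairs in $N[B]$ are linked. By \eqref{eq:linked}, $\dot p-\rho^{-1}\dot q$ is a motion of the complete graph on $N[B]$. A motion $\dot p$ of $(G,p)$ gives $(\dot p,0)\in T$. In particular the motions supported on $B$ form a space of dimension at most $D$, which gives the edge count.
\end{proof}

\subsection{The Decomposition Theorem}
Fix a positive integer $\ell$. Group the settled joints according to their isometries. The groups with at least $\ell$ joints are the \emph{bodies} $B_1,\dots,B_t$. The remaining settled joints induce a graph whose components are the \emph{pieces}; each has fewer than $\ell$ joints by Lemma~\ref{lem:settled}(ii). Let $Y$ be the set of unsettled joints. Every joint outside a body or piece that is adjacent to it lies in $Y$. We write $\partial B_i=N[B_i]\cap Y$.

\begin{theorem}\label{thm:bodies}
There is $c=c(d)=O(d^4)$ such that for every $\ell$ there is $g_3=g_3(d,\ell)$ with the following property. If $G[V]$ has girth at least $g_3$ after the deletion of $m$ edges, then
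\[
|Y|\le c(t+m)\qquad\text{and}\qquad\sum_{i=1}^t|\partial B_i|\le c(t+m).
\]
\end{theorem}
\begin{proof}
Put $\eta=1/(2d(2d+1))$ and $\varepsilon=\eta/(672d^2\ell)$. Let $g_3$ be the constant $g_2$ of Proposition~\ref{prop:local} for this $\varepsilon$, and let $E^*$ be the set of $m$ deleted edges. We first extract from \eqref{eq:tangent} a system whose size is linear in $|Y|$.

By (P1), each vector $y_w-y_v$ is a combination of the other edge vectors at $v$. We can therefore choose a set $E_v$ of at most $4d$ edges at $v$ whose vectors span $A_v$ even after any one is removed. Indeed, take a basis and, for each of its elements, one further vector whose expansion uses that element.

For a piece $K$, consider the maps $Y\to\R^{2d}$ that extend to $K$ so as to satisfy \eqref{eq:tangent} on all edges meeting $K$. They form a subspace. The intersection of these subspaces over all pieces equals their intersection over some $2d|Y|$ or fewer pieces. Let $V'$ be the union of $Y$, these pieces, and the pieces met by $\bigcup_{v\in Y}E_v$. Then $|V'|\le7d\ell|Y|$.

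For $v\in V'$, let $U_v=0$ if $v$ is an end of an edge of $E^*$. Otherwise let $U_v$ be the orthogonal complement of the vectors $y_w-y_v$ for which the neighbour $w$ is a pin or lies in a body. The equations \eqref{eq:tangent} define a system on $G[V']-E^*$ with these spaces. Let $\Gamma$ be the spanning subgraph of $G[V']-E^*$ consisting of its edges in $\bigcup_{v\in V'}E_v$, together with at most $2d|V'|$ edges whose equations imply all the others. Its number of edges satisfies
\begin{equation}\label{eq:size}
n\le6d|V'|\le42d^2\ell|Y| .
\end{equation}
Let $T_0$ be the solution space of the system on $\Gamma$. By construction, each element of $T_0$ extends to an element of $T$ that vanishes on the bodies.

\begin{claim}\label{claim:dim}
$\dim T_0\ge d|V'|-Dt-4dm$.
\end{claim}
\begin{proof}
Let $\rho_i$ be the linear part of the isometry of $B_i$. By Lemma~\ref{lem:settled}(iii), the $\xi\in T$ with $\dot q=\rho_i\dot p$ on $N[B_i]$ for all $i$ form a subspace of codimension at most $Dt$. For such a $\xi$ and $v\in B_i$ we have $\xi_v\in A_v=A_v^\perp$. So we stay in $T$ after replacing $\xi$ by zero on all bodies. By (P3), the restrictions of these $\xi$ to $V'$ form a space of dimension at least $d|V'|-Dt$. Those vanishing at the ends of the edges of $E^*$ lie in $T_0$.
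\end{proof}

Apply Proposition~\ref{prop:local} to $\Gamma$, obtaining $W_v$ and $L$. For $v\in V'$ put $a_v=\dim W_v-d\le d$, and let $\delta_v$ be the degree of $v$ in $L$. Part (ii) of the proposition and Claim~\ref{claim:dim} give
\begin{equation}\label{eq:lower}
\sum_{v\in V'}a_v\ge|L|-Dt-4dm-2\varepsilon n .
\end{equation}

\begin{claim}\label{claim:local}
Let $v\in V'$.
\begin{description}
\item[(i)] If $\delta_v=0$, then $a_v\le0$, strictly so when $v\in Y$.
\item[(ii)] If $\delta_v>0$, then $\delta_v\ge a_v+1$.
\item[(iii)] If $v$ is open and $vw\in L$, then $\delta_v\ge a_v+a_w$, strictly so when $v\in Y$.
\end{description}
\end{claim}
\begin{proof}
Let $E'_v$ consist of $E_v$ and the edges of $\Gamma$ at $v$. Its vectors span $A_v$ after any one is removed. Those not in $L$ lie in $W_v^\perp$, which has dimension $d-a_v$. If $\delta_v=0$ we get $\dim A_v\le d-a_v$, proving (i). If $\delta_v>0$, removing one edge of $L$ gives
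\begin{equation}\label{eq:A}
\dim A_v\le d-a_v+\delta_v-1,
\end{equation}
proving (ii).

For (iii), put $S=W_w\cap(y_w-y_v)^\perp$. It has dimension $d+a_w-1$ by Proposition~\ref{prop:local}(i). Let $s\in S$. Since $v$ is open, there is $\xi\in T$ with $\xi_w=s$ that vanishes at $v$ and at all other ends of the edges of $E'_v$. Here we use that an edge of $E'_v$ outside $\Gamma$ leads to a pin, to a body, or to an end of an edge of $E^*$. The vectors of $E'_v$ satisfy a relation with $\mu_w\ne0$, so \eqref{eq:persist} gives $s\in A_v$. Hence $S\subseteq A_v$, and \eqref{eq:A} yields $\delta_v\ge a_v+a_w$.

Suppose that equality holds, so that $A_v=S$. Then $y_w-y_v$ is orthogonal to $A_v$. For each other edge $vu\in E'_v$, it follows that $u$ and $w$ are linked. Applying \eqref{eq:linked} to the $\xi$ above gives $\langle y_u-y_w,s\rangle=0$, and hence $\langle y_u-y_v,s\rangle=0$, for all $s\in S$. Thus $A_v\subseteq A_v^\perp$. This forces $\dim A_v=d$, so $v\notin Y$.
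\end{proof}

Give each edge $vw\in L$ the weight $a_v/\delta_v+a_w/\delta_w$. The total weight is the sum of the $a_v$ with $\delta_v>0$. By Claim~\ref{claim:local}(ii), every weight is less than $2$.

Consider an edge with both ends open. If $\min(a_v,a_w)\le0$, its weight is at most $d/(d+1)\le1-\eta$. Otherwise put $\sigma=a_v+a_w\le2d$. By Claim~\ref{claim:local}(iii) the weight is at most $1$, and if $v\in Y$ it is at most
\[
\frac{a_v}{\sigma+1}+\frac{a_w}{\sigma}=1-\frac{a_v}{\sigma(\sigma+1)}\le1-\eta .
\]
At most $\varepsilon n$ edges of $L$ have a non-open end. Each vertex of $Y$ either meets an edge of $L$ or has $a_v\le-1$. Together with Claim~\ref{claim:local}(i), these estimates give
\[
\sum_{v\in V'}a_v\le|L|+2\varepsilon n-\frac\eta2|Y| .
\]
Comparing with \eqref{eq:lower} and using \eqref{eq:size}, we obtain
\[
\frac\eta2|Y|\le Dt+4dm+4\varepsilon n\le Dt+4dm+\frac\eta4|Y| .
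\]
Thus $|Y|\le(4/\eta)(D+4d)(t+m)$.

Finally, the isometries of the bodies are distinct. Composing them with a suitable linear functional gives distinct affine functions, which agree on $p(\partial B_i\cap\partial B_j)$. By Theorem~\ref{thm:whiteley}, $\sum_i|\partial B_i|\le|Y|+(d+1)t$. We may take $c=(4/\eta)(D+4d)+d+1$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}
Put $c'=c+2D+2dc$ and $k=c'+c$. Except in the proof of Theorem~\ref{thm:random}(i), we take $\ell=k$ and $g=\max\{g_3(d,k),\,ck+1\}$. The following facts hold whenever $G$ is redundant, satisfies (C1), and $G[V]$ has girth at least $g$. We write $H_i$ for the subgraph formed by the edges meeting $B_i$.

\begin{description}
\item[(F1)] If $t\ge1$, some body has $|\partial B_i|\le c$. If $t\ge2$, two bodies have $|\partial B_i|\le2c$. This is Theorem~\ref{thm:bodies} with $m=0$.
\item[(F2)] If $t\le1$, the joints outside the bodies induce a forest. Indeed $|Y|\le c$ and pieces have fewer than $\ell$ joints, so a cycle on these joints would have length at most $c\ell<g$.
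\item[(F3)] If $X=\emptyset$ and $E\neq\emptyset$, then $t\ge1$. This follows from (F2), as all degrees are at least $d+1$.
\item[(F4)] If $X=\emptyset$ and $|\partial B_i|\le2c$, then $H_i$ is nearly tight. Indeed it has at least $d|B_i|-D\ge d|V(H_i)|-k$ edges.
\end{description}
Note that a nearly tight graph has at least as many edges as vertices, and so contains a cycle. In the rest of this section $X=\emptyset$.

\begin{lemma}\label{lem:forest}
Let $G$ be redundant with no cycle of length four, and let $(p,q)$ be a generic pair. If $V\setminus N[B]$ induces a forest for some body $B$, then $q$ is congruent to $p$.
\end{lemma}
\begin{proof}
After applying an isometry to $q$, we may assume that $u=q-p$ vanishes on $N[B]$. Suppose $u\ne0$, and let $K$ be a component of the forest induced by its support. By (P1),
\[
\sum_{w\in N(v)}\omega_{vw}(u_w-u_v)=0\qquad(v\in K).
\]
Root $K$ and work upwards from the leaves. If the vectors $u_w$ of the children of $v$ are parallel to $u_v$, this equation shows that the vector of its parent is too. So all $u_v$ $(v\in K)$ are parallel to one vector $\nu\ne0$.

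The neighbours of $v\in K$ outside $K$ are equidistant from $p_v$ and $q_v$. Hence they lie on a hyperplane with normal $\nu$. If $|K|=1$, this puts $d+1$ generic points on a hyperplane, which is impossible. Otherwise two leaves of $K$ have at least $d$ such neighbours each, with at most one in common. The neighbours of the first leaf determine the direction of $\nu$. A neighbour of the second leaf that is not among them then lies on a hyperplane determined by other points of $p$. This contradicts genericity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The implication (a)$\Rightarrow$(b) is Hendrickson's theorem~\cite{hendrickson}, and (b)$\Rightarrow$(c) is immediate. Assume (c). Let $q_0$ be equivalent to a generic $p_0$, and take a generic pair by Lemma~\ref{lem:pair}. By (F1), (F3) and (F4), there is a body $B_i$ such that $|\partial B_i|\le c<k$ and $H_i$ contains a cycle. The other edges meet $H_i$ only in $\partial B_i$, so by cyclic connectivity they form a forest. By Lemma~\ref{lem:forest}, all pairs of vertices are linked. By (P2), $q_0$ is congruent to $p_0$.
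\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consider a circuit in $G$ and any generic pair for it. If $t\ge2$, then (F1) and (F4) give two nearly tight subgraphs $H_i,H_j$. Their isometries are distinct, so they share at most $d$ vertices, contrary to the hypothesis. Hence $t=1$. By (F2), Lemma~\ref{lem:forest} and (P2), the circuit is globally rigid.

A globally rigid circuit $F$ is rigid, so $|F|=d|V(F)|-D+1$. Therefore \eqref{eq:maxwell} implies independence. The converse holds for all graphs.
\end{proof}

For Theorem~\ref{thm:degree} we must also account for coloops. Let $G$ have minimum degree at least $2d$, and let $G'$ be the subgraph formed by the edges that lie in circuits. It is nonempty because $|E|\ge d|V|$. Take a generic pair for $G'$, and define bodies, $\partial B_i$ and $H_i$ in $G'$. Let $b_i$ be $|\partial B_i|$ plus the number of ends of coloops lying in $B_i$. Then $H_i$ shares at most $b_i$ vertices with the other edges of $G$.

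\begin{lemma}\label{lem:coloops}
For any $\ell$, if $G$ has girth at least $\max\{g_3(d,\ell),\ell\}$ after the deletion of $m$ edges, then $\sum_ib_i\le c'(t+m)$.
\end{lemma}
\begin{proof}
At most $m$ pieces contain a deleted edge, and the other pieces are trees. By Lemma~\ref{lem:peel}, a motion of $G'$ is determined by its values on $Y$, on the bodies, and on these $m$ or fewer pieces. By Lemma~\ref{lem:settled}(iii), $G'$ therefore has rank at least $d|V(G')|-D(t+m)-d|Y|$.

Let $\beta$ be the number of ends of coloops in $V(G')$. By the degree condition there are at least $d|V\setminus V(G')|+\beta/2$ coloops. The rank of $G$ is the rank of $G'$ plus the number of coloops, and it is at most $d|V|$. So $\beta\le2D(t+m)+2d|Y|$, and Theorem~\ref{thm:bodies} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $q_0$ be equivalent to a generic $p_0$, and apply Lemma~\ref{lem:pair} to their restrictions to $G'$. By (F3) and Lemma~\ref{lem:coloops}, some body has $b_i\le c'<k$. As $c'\le k-D$ and $|B_i|\ge k$, we have $d|B_i|-D\ge|B_i|+c'$, so $H_i$ contains a cycle. By cyclic connectivity the other edges of $G$ form a forest.

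By (P2) we may assume that $q_0=p_0$ on $V(H_i)$. Suppose that the set of vertices where $q_0\ne p_0$ is nonempty. It induces a forest, so one of its vertices has at least $2d-1\ge d+1$ neighbours outside it. A point is determined by its distances to $d+1$ affinely independent points, which gives a contradiction.
\end{proof}

\section{Frameworks with Boundary}\label{sec:boundary}
\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Minimal infinitesimal rigidity means that the rigidity matrix is square and nonsingular. This clearly requires (C1), (C2) and (C3).

Conversely, assume these conditions, and suppose that $G$ contains a circuit $C$. Apply Lemma~\ref{lem:pair} to $C$ with $q_0=p_0$, and define bodies in $C$.

\begin{claim}\label{claim:anchor}
If $|\partial B_i|\le2c$, then the isometry of $B_i$ is the identity, and every motion of $(C,p)$ vanishes on $B_i$.
\end{claim}
\begin{proof}
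Put $S=B_i\cup\partial B_i$. Then $|S|\ge k$, and
\[
d|S|\ge i(S)\ge|E(H_i)|\ge d|S|-(2cd+D).
\]
So $S$ is anchored, and at most $2cd+D$ of the edges counted by $i(S)$ lie outside $H_i$. Remove from $S$ the set $\partial B_i$ and every joint that has an edge to a pin outside $H_i$. This removes at most $2c+2cd+D\le k$ joints. It follows that $H_i$ contains $d$ affinely independent pins.

An infinitesimal isometry that vanishes at these pins is zero, so the assertion on motions follows from Lemma~\ref{lem:settled}(iii). The isometry of $B_i$ fixes these pins, so it is the identity or a reflection. In the second case, a nondegenerate simplex on vertices of $H_i$ would have opposite signed volumes in $p$ and $q$. By (P2) the same would hold in $p_0$ and $q_0=p_0$, which is impossible.
\end{proof}

Different bodies have different isometries. So (F1) and Claim~\ref{claim:anchor} show that $t\le1$, and that every motion of $(C,p)$ vanishes on the body, if there is one. By (F2) and Lemma~\ref{lem:peel}, every motion is zero. If $S$ is the set of joints of $C$, then $C$ has rank $d|S|$ and so has $d|S|+1$ edges. This contradicts (C2). Hence the rows are independent, and (C3) finishes the proof.
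\end{proof}

\section{Random Graphs}\label{sec:random}
We use standard facts on sparse random graphs (see e.g.~\cite{bollobas}). For $G(n,\lambda/n)$ and for the random $r$-regular graph with $r\ge6$, there is $\alpha>0$, depending on $\lambda$ or $r$, such that with high probability:
\begin{description}
\item[(R1)] every nonempty set $S$ of at most $\alpha n$ vertices spans fewer than $3|S|/2$ edges;
\item[(R2)] for any fixed length, at most $\log n$ edges lie on shorter cycles;
\item[(R3)] in the regular case, at least $\alpha|S|$ edges leave each set $S$ with $|S|\le n/2$.
\end{description}
By (R1), each component of a redundant subgraph has more than $\alpha n$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:random}(i)]
Choose $\ell>2c'r/\alpha$. By (R2), Lemma~\ref{lem:coloops} and Theorem~\ref{thm:bodies} apply with $m\le\log n$. Let $q_0$ be equivalent to a generic $p_0$, and take a generic pair for $G'$ as in Section~\ref{sec:proofs}. At most $rb_i$ edges leave $V(H_i)$, so (R3) gives
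\begin{equation}\label{eq:expand}
\min\{|V(H_i)|,\ n-|V(H_i)|\}\le rb_i/\alpha .
\end{equation}

If $t\ge\log n$, some body has $b_i\le2c'$. Since $|V(H_i)|\ge\ell$, \eqref{eq:expand} gives $n-|V(H_i)|=O(1)$.

If $t<\log n$, then $|Y|$ and all $b_i$ are $O(\log n)$. Every piece has a neighbour in $Y$, because the components of $G'$ are large. So only $O(\log n)$ vertices of $G'$ lie outside the bodies, and some body has $\Omega(n/\log n)$ vertices. For this body, \eqref{eq:expand} gives $n-|V(H_i)|=O(\log n)$.

In both cases (P2) allows us to assume that $q_0=p_0$ outside a set of $O(\log n)$ vertices. If the set where they differ is nonempty, then by (R1) one of its vertices has at most two neighbours in it. That vertex has at least $r-2\ge d+1$ neighbours outside, which determine its position. Hence $q_0=p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(ii)]
Fix $\lambda'\in(\lambda_d,\lambda)$ and an integer $J$ with $(2/3)^J<\alpha$. Inside $G(n,\lambda/n)$ we can couple a chain $G_0\subseteq\dots\subseteq G_J$, where $G_0$ is distributed as $G(n,\lambda'/n)$ and each step adds an independent copy of $G(n,(\lambda-\lambda')/(Jn))$.

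We construct sets $S_j$ of more than $\alpha n$ vertices that span at least $d|S_j|-k$ edges in $G_j$. The set $S_0$ exists by the definition of $\lambda_d$ and (R1). Given $S_j$, with high probability the next step adds $\Omega(n)$ new edges inside it. Delete the at most $\log n$ edges lying on cycles shorter than $g$. Then $S_j$ still spans more than $d|S_j|$ edges of $G_{j+1}$, so it contains a circuit of girth at least $g$. This circuit has more than $\alpha n$ vertices, and if it is globally rigid we are done.

Otherwise, by Theorem~\ref{thm:count}, the circuit has two nearly tight subgraphs that share at most $d$ vertices. Let $S_{j+1}$ be the smaller of their vertex sets, so that $|S_{j+1}|\le(|S_j|+d)/2\le\frac23|S_j|$. It spans a cycle of the circuit, so it has at least $g\ge2k$ vertices and spans at least $3|S_{j+1}|/2$ edges. By (R1), $|S_{j+1}|>\alpha n$. Since $(2/3)^J<\alpha$, this alternative cannot occur $J$ times.
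\end{proof}

\section{Concluding Remarks}
We have not characterized rigidity for arbitrary graphs in dimension $d\ge4$, and our girth bound is very large. Its size comes from the polynomial approximation in Lemma~\ref{lem:rank} and from the spacing of $Q$ in Proposition~\ref{prop:local}. It would be interesting to know whether Theorems~\ref{thm:global}--\ref{thm:degree} hold with a girth bound independent of $d$, perhaps even for all graphs without cycles of length four.

The bound $k=O(d^5)$ is also unlikely to be sharp; Vill\'anyi's theorem suggests that the right order is $d^2$. For frameworks with boundary, it remains open whether the anchoring hypothesis of Theorem~\ref{thm:boundary} can be weakened by adding to (C2) a term depending on the rank of the pins, as in the counts of Katoh and Tanigawa.

\end{document}
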